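\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{main}{THEOREM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MM}{\mathbb{M}(U,\tau)}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\title{Special Moufang sets with linear or locally nilpotent root groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The root groups of a special Moufang set are conjectured to be abelian. We prove this for root groups that are linear over an arbitrary field, or locally nilpotent, or periodic and locally graded.
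\end{abstract}

\section{Introduction}

Moufang sets go back to Tits \cite{T}. They are the permutation groups that underlie split BN-pairs of rank one. Permutations act on the right, and we write $y.g$ for the image of $y$ under $g$.

\begin{definition}
Let $\Omega$ be a set with at least three points, and for each $y\in\Omega$ let $U_y$ be a permutation group on $\Omega$ that fixes $y$ and is sharply transitive on the other points. Put $G^\dagger:=\langle U_y\mid y\in\Omega\rangle$. These data form a {\it Moufang set}, with {\it root groups} $U_y$, if $U_y^g=U_{y.g}$ for all $y\in\Omega$ and $g\in G^\dagger$. It is {\it proper} unless $G^\dagger$ is sharply $2$-transitive.
\end{definition}

\noindent
We use the coordinates of \cite{DW}, but write them multiplicatively. Thus $\Omega=U\cup\{\infty\}$ for a group $U$, and $U_\infty$ consists of the maps $\alpha_a:y\mapsto ya$ with $a\in U$. We fix $\tau\in G^\dagger$ interchanging $1$ and $\infty$, so that $U_1=U_\infty^\tau$, and denote the Moufang set by $\MM$. The {\it Hua subgroup} $H:=G^\dagger_{1,\infty}$ acts on $U$ by automorphisms.

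\begin{definition}
$\MM$ is {\it special} if $a^{-1}.\tau=(a.\tau)^{-1}$ for all $1\ne a\in U$.
\end{definition}

\noindent
Segev \cite{S} proved that proper Moufang sets with abelian root groups are special. The converse is one of the main open problems of the subject, see \cite{DST,DS2}.

\begin{conj}\label{conj}
If $\MM$ is special, then $U$ is abelian.
\end{conj}

\noindent
The following results are the closest earlier work, and we will use all of them.

\begin{theorem}\label{known}
Let $\MM$ be special.
\begin{enumerate}
\item[\rm (a)] {\rm (\cite[Proposition 4.6]{DS})} Every $1\ne a\in U$ has prime or infinite order, and $a.\tau$ has the same order. If $a^n\neq1$, then $a$ has a unique $n$-th root, and $a^n.\tau=(a.\tau)^{1/n}$.
\item[\rm (b)] {\rm (\cite{DST})} If $U$ contains an involution, then $U$ has exponent $2$.
\item[\rm (c)] {\rm (\cite[Theorem 1.2]{SW})} Unless $U$ has exponent $2$, its only $H$-invariant subgroups are $1$ and $U$.
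\end{enumerate}
\end{theorem}

\noindent
We call $\Bbbk=\FF_p$ the {\it prime field} of $a$ if $a$ has order $p$, and $\Bbbk=\QQ$ if $a$ has infinite order. By (a) there is a homomorphism $t\mapsto a^t$ from $\Bbbk$ to $U$, and $a^t.\tau=(a.\tau)^{1/t}$ for $t\in\Bbbk^*$.

In a counterexample to Conjecture \ref{conj}, the group $U$ is perfect and characteristically simple, and each of its elements is a square. Hence the conjecture holds if $U$ is solvable. Finite special Moufang sets are treated in \cite{DS3,S1}, and Wiscons \cite{W} has partial results in finite Morley rank. Theorem \ref{known} does not decide the locally nilpotent case: McLain's group over $\QQ$ \cite{M} is locally nilpotent, uniquely divisible, perfect and characteristically simple.

Our main result is Theorem \ref{linear}:

\begin{main}
Let $\MM$ be a special Moufang set. Suppose that
\begin{itemize}
\item[\rm (i)] $U$ embeds into $\GL_n(K)$ for some $n$ and some field $K$, or
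\item[\rm (ii)] $U$ has a non-trivial finite-dimensional representation over a field of characteristic $0$.
\end{itemize}
Then $U$ is abelian.
\end{main}

\noindent
The hypothesis concerns only the abstract group $U$. We do not assume that $G^\dagger$ is linear, or that $H$ respects the representation in any way.

The proof needs our second result, Theorem \ref{local}. Recall that a group is {\it locally graded} if each of its non-trivial finitely generated subgroups has a proper subgroup of finite index. Locally finite groups and locally residually finite groups are examples.

\begin{main}
Let $\MM$ be a special Moufang set. If $U$ is locally nilpotent, or periodic and locally graded, then $U$ is abelian.
\end{main}

\noindent
Together with \cite{S} this gives

\begin{coro}
A proper Moufang set whose root groups are linear, locally nilpotent or locally finite is special if and only if its root groups are abelian.
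\end{coro}

\noindent
We do not prove Conjecture \ref{conj} in general. Remark \ref{rest} describes what is left.

The method comes from Gr\"uninger \cite{G}, who assumes that $U$ is abelian and constructs a Jordan structure on it. He passes to an ultrapower in order to gain a transcendental scalar. Finite dimension keeps the relevant linear maps under control, so that an identity of the Moufang set can be read coefficient by coefficient. A non-abelian $U$ has no field of scalars, but each of its elements has a prime field. We derive an identity with two parameters in this field, and let them become infinitesimally close in an ultrapower. The transcendental scalars are then infinite powers of eigenvalues, and a height takes the place of Gr\"uninger's valuation. For Theorem 2 we expand the same identity by the Baker--Campbell--Hausdorff formula. We begin with the ultrapowers.

\section{Ultrapowers of fields with a height}

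The use of heights in ultrapowers goes back to Robinson and Roquette \cite{RR}.

\begin{notation}\label{not}
In this section $K$ is either $\overline\QQ$, or an algebraic closure of a rational function field $K_0(T)$ with $K_0$ algebraically closed. Let $h:K\to\mathbb{R}_{\ge0}$ be the absolute logarithmic Weil height, see \cite[Chapter 1]{BG}. It has the following properties.
\begin{itemize}
\item[(H1)] $h(\xi\eta)\le h(\xi)+h(\eta)$, and $h(\xi^m)=|m|\,h(\xi)$ for $\xi\ne0$, $m\in\mathbb{Z}$.
\item[(H2)] $h(\xi+\eta)\le h(\xi)+h(\eta)+\log 2$, and $h(m\cdot1)\le\log m$ for integers $m\ge1$.
\item[(H3)] A root of a monic polynomial of degree $n$ with coefficients $c_i$ has height at most $\sum_i h(c_i)+C_n$, where $C_n$ depends only on $n$.
\item[(H4)] If $K=\overline\QQ$, the non-zero elements of height $0$ are the roots of unity. In the other case $h(T)>0$.
\end{itemize}
Let $\mathscr{F}$ be a free ultrafilter on the set of integers $N\ge2$, and let $\tilde K\supseteq K$ be the ultrapower of $K$ with respect to $\mathscr{F}$. We set
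$$L:=\big\{[(\xi_N)]\in\tilde K\ \big|\ \textstyle\lim_{\mathscr{F}}h(\xi_N)/N=0\big\}.$$
For an invertible scalar or matrix $g=[(g_N)]$ over $\tilde K$ we write $g^\nu:=[(g_N^N)]$ and $g^{\nu-1}:=[(g_N^{N-1})]$.
\end{notation}

\begin{lemma}\label{small}
\begin{enumerate}
\item[\rm (a)] $L$ is an algebraically closed field containing $K$. It contains every class of integers whose size is bounded by a polynomial in $N$.
\item[\rm (b)] For $\lambda\in K^*$ we have $\lambda^\nu\in L$ if and only if $h(\lambda)=0$.
\item[\rm (c)] Let $v:\QQ\to\GL_n(K)$ be a homomorphism, and let $(t_N)$ be a bounded sequence of rationals such that $t_N$ has denominator at most $N$. Then $[(v(t_N))]\in\GL_n(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tilde K$ is algebraically closed, (a) and (b) follow from (H1)--(H3).

For (c), decompose $K^n$ into the generalised weight spaces of the commutative group $v(\QQ)$. On each of them $v(t)=\chi(t)u(t)$, with a character $\chi$ and a unipotent representation $u$ of $\QQ$. By (H1), the height $h(\chi(t_N))=|t_N|\,h(\chi(1))$ is bounded. In characteristic $0$ the entries of $u(t)=\exp(t\log u(1))$ are polynomials in $t$, and $[(t_N)]\in L$ by (a). In positive characteristic $u(\QQ)$ is divisible and of finite exponent, hence trivial.
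\end{proof}

\begin{definition}
Let $w\in\GL_n(K)$. Call two eigenvalues $\lambda,\lambda'$ of $w$ equivalent if $h(\lambda/\lambda')=0$. Summing the generalised eigenspaces over each class, we get a decomposition of $K^n$. Its projections $P_1,\ldots,P_m$ are the {\it block projections} of $w$. They are polynomials in $w$.
\end{definition}

\begin{prop}\label{blocks}
Let $w,x\in\GL_n(K)$ and $b,y\in\GL_n(L)$ satisfy $w^\nu=x\,b^{\nu-1}y$. Then $xy$ commutes with all block projections of $w$.
\end{prop}

\begin{proof}
Let $\mu_j\in L$ be the distinct eigenvalues of $b$, and let $Q_j\in\mathrm{M}_n(L)$ be the projections onto its generalised eigenspaces. Applying the binomial theorem in $\mathscr{F}$-almost every coordinate, we get
$$b^{\nu-1}Q_j=\mu_j^{\nu-1}B_j,\qquad B_j:=\sum_{l<n}\Big[\Big(\tbinom{N-1}{l}\Big)\Big](\mu_j^{-1}b-1)^lQ_j.$$
By Lemma \ref{small}(a), $B_j$ has entries in $L$. Choose an eigenvalue $\lambda_i$ of $w$ in the class belonging to $P_i$. The same computation and Lemma \ref{small}(b) give $w^\nu P_i=\lambda_i^\nu W_i$ with $W_i\in\mathrm{M}_n(L)$.

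Multiply $x^{-1}w^\nu=b^{\nu-1}y$ by $Q_j$ on the left and by $P_i$ on the right. This yields
$$(Q_jx^{-1}P_i)\,w^\nu=b^{\nu-1}(Q_jyP_i),\qquad\text{that is,}\qquad \lambda_i^\nu\cdot Q_jx^{-1}W_i=\mu_j^{\nu-1}\cdot B_jyP_i.$$
By the first form, $Q_jx^{-1}P_i$ and $Q_jyP_i$ are both zero or both non-zero. If they are non-zero, the second form shows that $\lambda_i^\nu\in L^*\mu_j^{\nu-1}$. For fixed $j$ this can happen for at most one $i$, by Lemma \ref{small}(b). It happens for at least one $i$, as $Q_jx^{-1}\ne0$. Call this index $i(j)$.

Let $R_i$ be the sum of all $Q_j$ with $i(j)=i$. Summing over $j$, we obtain $x^{-1}P_i=R_ix^{-1}$ and $yP_i=R_iy$. Hence $xyP_i=xR_iy=P_ixy$.
\end{proof}

\section{Special Moufang sets with locally nilpotent root groups}

Both main theorems rest on the following configuration.

\begin{definition}
Let $\Bbbk$ be a prime field. A {\it $\Bbbk$-system} $(x,a,(w_r))$ in a group $\Gamma$ consists of an element $x\in\Gamma$ and homomorphisms $t\mapsto a^t$ and $t\mapsto w_r^t$ ($r\in\Bbbk$) from $\Bbbk$ to $\Gamma$ such that
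\begin{equation}\label{star}
w_r^{1/(s-r)}=xa^r\cdot w_s^{1/(s-r)}\cdot xa^s\qquad\text{for all }r\ne s\text{ in }\Bbbk.
\end{equation}
We write $a:=a^1$ and $w:=w_0^1$.
\end{definition}

\noindent
Direct substitution shows that for $c\in\Bbbk$ and $\lambda\in\Bbbk^*$,
\begin{equation}\label{sym}
\big(xa^c,\ a^\lambda,\ (w_{c+\lambda r}^{1/\lambda})_r\big)\quad\text{is again a $\Bbbk$-system.}
\end{equation}

\begin{lemma}\label{system}
Let $\MM$ be special, let $w,x\in U$ be non-commuting elements, and let $\Bbbk$ be the prime field of $w$. Then $U$ contains a $\Bbbk$-system $(x,a,(w_r))$ with $w_0=w$.
\end{lemma}

\begin{proof}
For $1\ne c\in U$ let $\beta_c:=\alpha_{c.\tau^{-1}}^\tau$. This is the element of $U_1$ that maps $\infty$ to $c$. By Theorem \ref{known}(a) it has the same order as $c$, and
\begin{equation}\label{beta}
\infty.\beta_c^t=c^{1/t}
\end{equation}
for all $t\ne0$ in the prime field of $c$. Put $z:=x^{-1}$. A non-trivial element of $U_z$ has the form $g=\beta_c^{\alpha_z}$. Then $\infty.g=cz$ and $\infty.g^{-1}=c^{-1}z$, so the elements $z^{-1}(\infty.g)$ and $z^{-1}(\infty.g^{-1})$ of $U$ are inverse to each other.

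For $y\in\Omega\setminus\{z\}$ let $g_y\in U_z$ be the element that maps $y$ to $\infty$. For $y'\ne y$ set
$$E(y,y'):=z^{-1}(y'.g_y)\in U.$$
If $y'\neq z$ and $g=g_{y'}^{-1}g_y$, then $y'.g_y=\infty.g$ and $y.g_{y'}=\infty.g^{-1}$. Therefore
\begin{equation}\label{skew}
E(y,y')E(y',y)=1.
\end{equation}
For $y\in U\setminus\{z\}$ we have $E(\infty,y)=xy$, and so $E(y,\infty)=(xy)^{-1}$. If $\beta\in U_y$, then $\beta^{g_y}=\alpha_u$ for some $u\in U$, and
\begin{equation}\label{affine}
E(y,\infty.\beta)=E(y,\infty)\,u=(xy)^{-1}u.
\end{equation}

Define $a$ by $\beta_a^{g_1}=\alpha_w$. Then $a$ has prime field $\Bbbk$. Suppose that $z=a^t$ for some $t\in\Bbbk^*$. Then \eqref{beta} and \eqref{affine} give $1=E(1,z)=x^{-1}w^{1/t}$, although $x$ and $w$ do not commute. Hence $z\ne a^r$ for all $r\in\Bbbk$.

For $r\in\Bbbk$ let $\beta_{(r)}\in U_{a^r}$ be the conjugate of $\beta_a$ by $\alpha_{a^r}$. Define $w_r\in U$ by requiring that $g_{a^r}$ conjugates $\beta_{(r)}$ to $\alpha_{w_r}$. Then $w_r$ has prime field $\Bbbk$, and $w_0=w$. By \eqref{beta} the element $\beta_{(r)}^{1/(s-r)}$ maps $\infty$ to $a^s$. So \eqref{affine} gives
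$$E(a^r,a^s)=(xa^r)^{-1}w_r^{1/(s-r)},$$
and \eqref{star} follows from \eqref{skew}.
\end{proof}

\noindent
A single instance of \eqref{star} amounts to an identity for the $\mu$-maps that is known from \cite{DST}. Our arguments depend on having all instances at once.

\begin{notation}
Let $\Bbbk$ be $\QQ$, or $\FF_p$ with $p\ge5$. A nilpotent group $\Gamma$ is a {\it nilpotent $\Bbbk$-group} if it is uniquely divisible, respectively of exponent dividing $p$. The lower central factors then form a Lie algebra $\mathrm{gr}\,\Gamma=\bigoplus_m\gamma_m\Gamma/\gamma_{m+1}\Gamma$ over $\Bbbk$. By the correspondences of Mal'cev and Lazard, $\Gamma/\gamma_4\Gamma$ is a Lie algebra over $\Bbbk$ with the Baker--Campbell--Hausdorff multiplication. See \cite[Chapters 9 and 10]{Kh}.
\end{notation}

\begin{lemma}\label{three}
Let $(x,a,(w_r))$ be a $\Bbbk$-system in a nilpotent $\Bbbk$-group $\Gamma$. The classes $X,A,W$ of $x,a,w$ in $\Gamma/\gamma_2\Gamma$ satisfy the following relations in $\mathrm{gr}\,\Gamma$:
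\begin{equation}\label{rel}
\begin{gathered}
{[X,[A,W]]}=0,\qquad [A,[X,A]]=0,\qquad [W,[X,W]]=0,\\
[[A,W],A]=2[X,[X,A]],\qquad [[W,A],W]=2[X,[X,W]].
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\gamma_4\Gamma=1$. For the moment let $X,A,W,W_r$ be the logarithms of $x,a,w,w_r$. In class $3$ we have
\begin{equation}\label{bch}
\begin{split}
\log(e^{S-R}e^Ve^{S+R})={}&2S+V+[V+S,R]-\tfrac16[S,[S,V]]+\tfrac16[V,[V,S]]\\
&+\tfrac12[R,[R,V]]+\tfrac13[R,[R,S]].
\end{split}
\end{equation}
The cases $(r,s)=(0,1)$, $(0,-1)$, $(-1,1)$ of \eqref{star} read
$$w_1=x^{-1}(wa^{-1})x^{-1},\qquad w_{-1}=x(a^{-1}w)x,\qquad w_{-1}^{1/2}=xa^{-1}\,w_1^{1/2}\,xa.$$
Put $D:=W-A$ and $C:=[W,A]$. The logarithms of $wa^{-1}$ and $a^{-1}w$ are $D-\frac12C+Z$ and $D+\frac12C+Z$, with the same term $Z$ of degree $3$. By \eqref{bch} with $R=0$ we get
$$W_{\pm1}=\mp2X+D\mp\tfrac12C+Z-\tfrac16[X,[X,D]]\mp\tfrac16[D,[D,X]],$$
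and hence
$$\tfrac12(W_{-1}-W_1)=2X+\tfrac12C+\tfrac16[D,[D,X]].$$

Next, $\log(xa^{\pm1})=S\pm R$ with
$$S=X+\tfrac1{12}[A,[A,X]],\qquad R=A+\tfrac12[X,A]+\tfrac1{12}[X,[X,A]].$$
For $V=\frac12W_1$, the terms in \eqref{bch} are
\begin{align*}
[V+S,R]&=\tfrac12C+\tfrac14[D,[X,A]]+\tfrac14[A,C],\\
-\tfrac16[S,[S,V]]+\tfrac16[V,[V,S]]&=\tfrac1{24}[D,[D,X]],\\
\tfrac12[R,[R,V]]+\tfrac13[R,[R,S]]&=-\tfrac16[A,[A,X]]-\tfrac14[A,C].
\end{align*}
So the third case of \eqref{star} gives
$$\tfrac12(W_{-1}-W_1)=2X+\tfrac12C+\tfrac14[D,[X,A]]+\tfrac1{24}[D,[D,X]].$$
Comparing the two expressions, we find $[W-A,[W+A,X]]=0$, that is,
\begin{equation}\label{one}
[W,[W,X]]+[[W,A],X]-[A,[A,X]]=0.
\end{equation}

From now on we work in $\mathrm{gr}\,\Gamma$. By \eqref{star}, the class of $w_c$ is $W-2cX-c^2A$. Thus, by \eqref{sym}, a relation valid for all $\Bbbk$-systems stays valid under the substitutions
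$$(X,A,W)\mapsto(X,\lambda A,\lambda^{-1}W),\qquad (X,A,W)\mapsto(X+cA,\ A,\ W-2cX-c^2A).$$
The first one multiplies the three terms of \eqref{one} by $\lambda^{-2},1,\lambda^2$. If $\Bbbk=\FF_5$, we add the equations for $\lambda=1$ and $\lambda=2$. Otherwise $\lambda^2$ takes at least three values, and we invert a Vandermonde matrix. In both cases $[[W,A],X]=0$.

Apply the second substitution to this relation. The coefficients of $c^2$ and $c$ give $[A,[X,A]]=0$ and $[[A,W],A]=2[X,[X,A]]$. Now \eqref{one} yields $[W,[W,X]]=0$. The second substitution turns this into a polynomial in $c$ of degree at most $4$ that vanishes on $\Bbbk$. Since $|\Bbbk|\ge5$, its linear coefficient $[W,[W,A]]-2[X,[W,X]]$ is zero. This is the last relation.
\end{proof}

\noindent
In characteristic $0$, the next lemma also follows from the computation of the homology of $t\,\mathfrak{sl}_2[t]$ in \cite{GL}. We need it in positive characteristic too.

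\begin{lemma}\label{lie}
Let $\mathfrak{L}$ be a Lie algebra over a field of characteristic different from $2$, generated by elements $X,A,W$ that satisfy \eqref{rel}. Put $\partial:=\mathrm{ad}X$, $e_i:=\partial^{i-1}A$ and $f_j:=(-\partial)^{j-1}W$. Then $\mathfrak{L}$ is spanned by $X$ and the elements $e_i$, $f_j$, $[e_i,f_j]$ with $i,j\ge1$.
\end{lemma}

\begin{proof}
We prove by induction on $n$ that
\begin{itemize}
\item[(a)] $[e_i,e_j]=0$ for $i+j\le n$,
\item[(b)] $[[e_i,f_j],e_l]=2e_{i+j+l}$ for $i+j+l\le n$,
\end{itemize}
together with the same statements for $e$ and $f$ interchanged. These show that the given span is stable under $\mathrm{ad}X$, $\mathrm{ad}A$ and $\mathrm{ad}W$, which proves the lemma. As \eqref{rel} is invariant under $(X,A,W)\mapsto(-X,W,A)$, it is enough to treat (a) and (b) in each step.

The case $n=3$ is contained in \eqref{rel}, and so is the equation $[e_2,f_1]=[e_1,f_2]$. Let $n\ge4$ and $\delta:=\frac12\mathrm{ad}[e_1,f_1]$. By induction, $\delta e_l=e_{l+2}$ and $\delta f_l=-f_{l+2}$ for $l\le n-3$.

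Put $c_i:=[e_i,e_{n-i}]$. Applying $\partial$ to $[e_i,e_{n-1-i}]=0$ gives $c_{i+1}=-c_i$. Applying $\delta$ to $[e_1,e_{n-3}]=0$ gives $c_3=-c_1$. Hence all $c_i$ vanish, which is (a).

For (b), define a linear map $\Theta$ from the forms of degree $n-3$ in variables $\xi,\eta,\zeta$ to $\mathfrak{L}$ by
$$\Theta(\xi^{i-1}\eta^{j-1}\zeta^{l-1}):=[[e_i,f_j],e_l]-2e_n\qquad(i+j+l=n).$$
By (a) and the Jacobi identity, $\Theta$ is symmetric in $\xi$ and $\zeta$. Applying $\partial$ to (b) in degree $n-1$ shows that $\Theta$ kills all multiples of $\xi-\eta+\zeta$. It also kills $(\xi-\eta)\zeta^{n-4}$, because $[e_2,f_1]=[e_1,f_2]$. So it kills $\zeta^{n-3}$ and $\xi^{n-3}$. In particular $\delta e_{n-2}=e_n$.

If $n\ge5$, we can now apply $\delta$ to (b) in degree $n-2$, and find that $\Theta$ kills all multiples of $\xi^2-\eta^2+\zeta^2$. Modulo $\xi-\eta+\zeta$, this form equals $-2\xi\zeta$. Therefore $\Theta=0$ for every $n\geq 4$.
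\end{proof}

\begin{prop}\label{engel}
If $(x,a,(w_r))$ is a $\Bbbk$-system in a nilpotent $\Bbbk$-group $\Gamma$, then $w$ commutes with $x^{-1}wx$.
\end{prop}

\begin{proof}
Choose an integer $\lambda$ that is non-zero in $\Bbbk$ and has multiplicative order at least $4$, possibly infinite. By \eqref{sym}, the elements
$$\hat x:=(x)_{i\in\mathbb{Z}},\qquad \hat a:=(a^{\lambda^{-i}})_{i\in\mathbb{Z}},\qquad \hat w_r:=(w_{\lambda^{-i}r}^{\lambda^i})_{i\in\mathbb{Z}}$$
form a $\Bbbk$-system in the nilpotent $\Bbbk$-group $\Gamma^{\mathbb{Z}}$. Let $\Delta$ be the smallest $\Bbbk$-subgroup containing $\hat x$, $\hat a$ and $\hat w$. By \eqref{star} it contains all $\hat w_r$. The shift induces an automorphism $\theta$ of $\Delta$ with
$$\hat x\mapsto\hat x,\qquad\hat a\mapsto\hat a^{1/\lambda},\qquad\hat w\mapsto\hat w^\lambda.$$
The classes of these three elements generate $\mathrm{gr}\,\Delta$. By Lemmas \ref{three} and \ref{lie}, the eigenvalues of $\theta$ on $\mathrm{gr}\,\Delta$ lie in $\{1,\lambda,\lambda^{-1}\}$.

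Let $d$ be the commutator of $\hat w$ and $\hat x^{-1}\hat w\hat x$, and suppose that $d\in\gamma_m\Delta\setminus\gamma_{m+1}\Delta$. Modulo $\gamma_{m+1}\Delta$ the element $d$ is central, so $\theta(d)\equiv d^{\lambda^2}$. Thus $\lambda^2\in\{1,\lambda,\lambda^{-1}\}$, contrary to the choice of $\lambda$. Hence $d=1$, and the coordinate $i=0$ gives the claim.
\end{proof}

\noindent
Two results on finite groups enter the proof of Theorem 2.
\begin{itemize}
\item A finite group whose non-trivial elements all have odd prime order is either a $p$-group, or a Frobenius group with a $p$-group as kernel and a complement of prime order \cite{CDLS}. So its derived subgroup is trivial or of prime exponent.
\item The order of a finite $d$-generator group of prime exponent $p$ is bounded in terms of $d$ and $p$ \cite{Ko}.
\end{itemize}

\begin{theorem}\label{local}
Let $\MM$ be a special Moufang set. If $U$ is locally nilpotent, or periodic and locally graded, then $U$ is abelian.
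\end{theorem}

\begin{proof}
Suppose that $U$ is not abelian. By Theorem \ref{known} it is perfect, characteristically simple and without involutions.

First let $U$ be locally nilpotent. Its torsion subgroup and the primary components of that subgroup are characteristic. By Theorem \ref{known}(a), $U$ is therefore uniquely divisible or of odd prime exponent $p$. We claim that every $w\in U$ commutes with all its conjugates. For $p=3$ this holds in every group of exponent $3$.

In the other cases, let $x\in U$ be an element that does not commute with $w$, and take the $\Bbbk$-system of Lemma \ref{system}. The group $\langle x,a,w\rangle$ is nilpotent. For $\Bbbk=\QQ$ we replace it by its isolator in $U$, which is nilpotent of the same class. We obtain a nilpotent $\Bbbk$-group, and by \eqref{star} it contains the whole system. So the claim follows from Proposition \ref{engel}.

Thus $U$ is a $2$-Engel group. By Levi's theorem it is nilpotent, see \cite[\S12.3]{R}. This is impossible, since $U$ is perfect.

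Now let $U$ be periodic and locally graded, and let $\Gamma\le U$ be finitely generated. Then $\Gamma/\Gamma'$ is finite, so $\Gamma'$ is generated by finitely many elements, say by $d$. In a finite quotient of $\Gamma$ every non-trivial element has odd prime order. Hence the image of $\Gamma'$ is trivial or a $d$-generator group of exponent $p$, where $p$ is the order of one of the generators. It follows that the finite quotients of $\Gamma$ have bounded order.

So $\Gamma$ has a smallest subgroup of finite index. That subgroup is finitely generated and has no proper subgroup of finite index, so it is trivial. Thus $\Gamma$ is finite and $\Gamma'$ is nilpotent. Consequently $U=U'$ is locally nilpotent, which we have excluded.
\end{proof}

\section{Special Moufang sets with linear root groups}

For the standard facts on linear groups used below we refer to \cite{We}.

\begin{lemma}\label{height}
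Let $\MM$ be special with $U$ non-abelian. Let $K$ be as in Notation \ref{not}, and let $\varphi:U\to\GL_n(K)$ be an irreducible representation. Then for every $w\in U$ all eigenvalues of $\varphi(w)$ have height $0$.
\end{lemma}

\begin{proof}
We may assume that $w$ has infinite order. Let $P$ be a block projection of $\varphi(w)$, and let $\mathscr{C}$ be the group of all $u\in U$ such that $\varphi(u)$ commutes with $P$. We claim that $x^2\in\mathscr{C}$ for all $x\in U$.

This is clear if $x$ commutes with $w$. Otherwise take the $\QQ$-system of Lemma \ref{system}, and for $N\ge2$ set
$$b_N:=w_{1/N}^{N/(N-1)},\qquad y_N:=xa^{1/N}.$$
The cases $(r,s)=(1/N,1)$ and $(r,s)=(0,1/N)$ of \eqref{star} read
$$b_N=xa^{1/N}\,w_1^{N/(N-1)}\,xa,\qquad w^N=x\,b_N^{N-1}\,y_N.$$
Let $\mathscr{F}$ be any free ultrafilter. By the first equation and Lemma \ref{small}(c), the matrices $[(\varphi(b_N))]$ and $[(\varphi(y_N))]$ lie in $\GL_n(L)$. By the second equation and Proposition \ref{blocks}, we have $x^2a^{1/N}\in\mathscr{C}$ for $\mathscr{F}$-almost all $N$. Since $\mathscr{F}$ was arbitrary, this holds for all large $N$. Comparing $N$ with $2N$ gives $a^{1/(2N)}\in\mathscr{C}$, and hence $x^2\in\mathscr{C}$.

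Every element of $U$ is a square, so $\mathscr{C}=U$. By Schur's Lemma $P=1$. Thus all quotients of eigenvalues of $\varphi(w)$ have height $0$. As $U$ is perfect, we have $\det\varphi(w)=1$. So the $n$-th power of any eigenvalue is a product of such quotients, and the lemma follows from (H1).
\end{proof}

\begin{prop}\label{finite}
Let $\MM$ be special with $U$ non-abelian, and let $\varphi:U\to\GL_n(K)$ be an irreducible representation over any algebraically closed field $K$. Then $\varphi(U)$ is locally finite.
\end{prop}

\begin{proof}
We first show that all eigenvalues are roots of unity. Suppose that an eigenvalue $T$ is transcendental over the prime field. Extend $T$ to a transcendence basis of $K$, and let $K_0$ be the algebraic closure of the field generated by the other basis elements. Then $K$ is an algebraic closure of $K_0(T)$, and Lemma \ref{height} contradicts (H4).

So all eigenvalues are algebraic, and in positive characteristic we are done. In characteristic $0$, the representation $\varphi$ is irreducible with traces in $\overline\QQ$, so it can be conjugated into $\GL_n(\overline\QQ)$. Then Lemma \ref{height} and (H4) apply again.

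By Burnside's theorem, $\varphi(U)$ contains a basis $g_1,\ldots,g_{n^2}$ of $\mathrm{M}_n(K)$. Let $\Gamma\le\varphi(U)$ be a finitely generated subgroup containing this basis. Its entries lie in a finitely generated field, and only finitely many roots of unity have degree at most $n$ over such a field. Hence the trace takes finitely many values on $\Gamma$. Since $g\in\Gamma$ is determined by the traces of the elements $gg_i$, the group $\Gamma$ is finite.
\end{proof}

\noindent
We can now prove Theorem 1.

\begin{theorem}\label{linear}
Let $\MM$ be a special Moufang set. Suppose that
\begin{itemize}
\item[\rm (i)] $U$ embeds into $\GL_n(K)$ for some $n$ and some field $K$, or
\item[\rm (ii)] $U$ has a non-trivial finite-dimensional representation over a field of characteristic $0$.
\end{itemize}
Then $U$ is abelian.
\end{theorem}

\begin{proof}
Suppose that $U$ is not abelian. In both cases we may assume that the field is algebraically closed. By Proposition \ref{finite}, $U$ induces a locally finite group on each composition factor of the given representation.

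In case (i), let $V$ be the normal subgroup of $U$ that acts trivially on all composition factors. It is unipotent, hence nilpotent. If $V\ne1$, then the Hirsch--Plotkin radical of $U$ is a non-trivial characteristic subgroup. It therefore equals $U$, and $U$ is locally nilpotent. If $V=1$, then $U$ is locally finite. Both conclusions contradict Theorem \ref{local}.

In case (ii), the Jordan--Schur theorem shows that the group induced on a composition factor has an abelian normal subgroup of finite index. Now every element of infinite order in $U$ lies in a divisible subgroup. So the non-trivial elements of a finite quotient of $U$ have odd prime order, and such a quotient is solvable by \cite{CDLS}. Since $U$ is perfect, it acts trivially on all composition factors. The image of $U$ is then nilpotent and perfect, hence trivial. This is a contradiction.
\end{proof}

\begin{coro}
Let $\MM$ be special. If $U$ has a non-trivial homomorphism into a compact group or into a connected locally compact group, then $U$ is abelian.
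\end{coro}

\begin{proof}
In the compact case, the Peter--Weyl theorem provides a representation as in Theorem \ref{linear}(ii). In the connected case, the Gleason--Yamabe theorem gives a non-trivial homomorphism from $U$ into a connected Lie group. If the adjoint representation is non-trivial on the image, Theorem \ref{linear}(ii) applies. Otherwise the image is central, so $U$ is not perfect, and $U$ is abelian by Theorem \ref{known}.
\end{proof}

\begin{remark}\label{rest}
Conjecture \ref{conj} remains open for root groups outside the classes treated here. By our results, the root group of a counterexample is not linear over any field, has no non-trivial finite-dimensional representation in characteristic $0$, and has no non-trivial normal subgroup that is locally nilpotent or locally finite. If it is periodic, it contains an infinite finitely generated group without proper subgroups of finite index.
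\end{remark}

\end{document}
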